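# A short construction of 11-connected biplane graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** García, Hurtado, Korman, Matos, Saumell, Silveira, Tejel and Tóth proved that there are infinitely many 11-connected biplane graphs and no 12-connected one. We give a short proof that uses only the icosahedron and Euler's formula. One layer is a triangulated spider web. The other consists of flattened copies of a fixed plane graph, one along each spoke. The same argument shows that, for every $k\ge2$ and all sufficiently large $n$, the largest connectivity of an $n$-vertex geometric graph with $k$ plane layers is exactly $6k-1$.

## 1. Introduction

A *geometric graph* has points in general position in the plane as vertices and straight segments as edges. It is *$k$-plane* if its edges can be coloured with $k$ colours so that no two edges of the same colour cross. For $k=1$ and $k=2$ we say *plane* and *biplane*. A graph is *$c$-connected* if it has more than $c$ vertices and stays connected whenever fewer than $c$ vertices are deleted.

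We give a new proof of the main extremal theorem of García et al. [3, Theorem 5].

**Theorem 1.** *There exist infinitely many 11-connected biplane graphs, and no biplane graph is 12-connected.*

### Previous work

The upper bound is an edge count, so the difficulty lies in the construction. The only proof we know of is the original one, which has four parts.

1. It starts from two triangulations of an $\ell\times\ell$ grid, due to Hutchinson, Shermer and Vince [4].
2. It bends the four sides of the grid and attaches to each the dual of a fullerene with no two adjacent pentagons. This draws on results about the existence and cyclic edge-connectivity of fullerenes, and about two-layer drawings of Hamiltonian planar graphs.
3. It repairs the 56 remaining vertices of degree 10 by local edge flips.
4. It excludes small vertex cuts in three propositions, by a minimal-counterexample argument and a case analysis.

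That proof applies to $\ell\ge492$, so its examples have $\ell^2\ge242{,}064$ vertices.

For general $k$, Dujmović and Wood [2] constructed $k$-plane graphs with $n$ vertices and $k(3n-4k-3)$ edges, for arbitrarily large $n$. So the average degree can approach $6k$. We know of no earlier determination of the largest connectivity for $k\ge3$.

### What is new

Section 2 proves Theorem 1 in full, with no fullerenes, flips or case analysis of cuts, and without using any result of [3]. It gives an example on $98m$ vertices for every $m\ge11$. The graph is designed so that its vertices are partitioned into cycles and no vertex has more than two neighbours on any one of these cycles. Its connectivity then follows from its minimum degree in a few lines.

Section 3 uses the same construction to prove a stronger statement, which to our knowledge is new.

**Theorem 2.** *For every $k\ge2$ there is an $n_k$ such that, for every $n\ge n_k$, the largest vertex connectivity of an $n$-vertex $k$-plane graph is exactly $6k-1$.*

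Two ingredients are familiar. Vertices are placed on concentric rings in earlier work on geometric thickness [1, 2]. Choosing a fibre that a cut misses is a standard device for the connectivity of product graphs.

### A convention on general position

We allow collinear vertices during the construction. A straight-line drawing with coloured edges is then called $k$-plane if it uses at most $k$ colours and:

- its vertices are distinct;
- no vertex lies on an edge not incident with it;
- edges of the same colour with no common endpoint are disjoint.

These conditions say that finitely many pairs of compact sets are disjoint. They are therefore preserved by invertible affine maps and by all sufficiently small movements of the vertices. In particular, a final small perturbation puts the vertices in general position.

## 2. Proof of Theorem 1

By Euler's formula, a biplane graph on $n\ge3$ vertices has at most $2(3n-6)<6n$ edges. It has a vertex of degree at most 11, so it is not 12-connected.

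We now fix $m\ge 11$ and construct an 11-connected biplane graph $G$ on $98m$ vertices.

### Step 1. A plane graph $H$

*There is a plane graph $H$ with $r=98$ vertices $h_i=(x_i,y_i)$, where $0<x_1<\dots<x_r$, such that:*

- **(a)** *$h_i$ and $h_{i+1}$ are nonadjacent for $1\le i<r$;*
- **(b)** *all vertices have degree at least 5, and $h_1$ and $h_r$ have degree 7.*

The graph of the icosahedron has 12 vertices, all of degree 5. Take a plane straight-line drawing of it, such as a Schlegel diagram, rotated so that its vertices have distinct $x$-coordinates. Stack eight disjoint vertical translates $I_1,\dots,I_8$, numbered from bottom to top. Their vertices lie on twelve vertical lines, each containing one vertex of each copy.

Add a vertex $s$ to the left of these lines and join it to the leftmost vertices of $I_2,\dots,I_8$. Add a vertex $t$ to the right of these lines and join it to the rightmost vertices of $I_1,\dots,I_7$. Apart from their leaves, these two stars lie outside the vertical strip spanned by the copies. So the drawing is plane.

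List the vertices by increasing $x$-coordinate, breaking ties from bottom to top. Writing each icosahedron vertex as the name of its copy, the list reads

$$
s,\quad I_1,\dots,I_8,\quad I_1,\dots,I_8,\quad\dots,\quad I_1,\dots,I_8,\quad t .
$$

This order satisfies (a) and (b). Finally, apply the affine map $(x,y)\mapsto(x+\eta y+C,\;y)$ with $\eta>0$ small and $C$ large. It makes the $x$-coordinates positive and strictly increasing along the list.

### Step 2. The biplane graph $G$

Let $\rho$ be the rotation through $2\pi/m$ about the origin. For a small $\varepsilon>0$, the vertices of $G$ are

$$
v_{i,j}=\rho^{\,j}(x_i,\varepsilon y_i),\qquad 1\le i\le r,\quad j\in\mathbb Z_m .
$$

The **red** edges are those of

- the *rings*, namely the cycles $R_i=v_{i,0}v_{i,1}\cdots v_{i,m-1}v_{i,0}$ for $1\le i\le r$;
- the *spokes*, namely the paths $P_j=v_{1,j}v_{2,j}\cdots v_{r,j}$ for $j\in\mathbb Z_m$;
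- the *diagonals* $v_{i,j}v_{i+1,j+1}$ for $1\le i<r$ and $j\in\mathbb Z_m$.

The **blue** edges are $v_{i,j}v_{i',j}$, for every edge $h_ih_{i'}$ of $H$ and every $j\in\mathbb Z_m$.

At $\varepsilon=0$, the red graph consists of nested regular $m$-gons, radial segments between them, and one diagonal in each resulting trapezoid. This drawing is plane, so it remains plane for small $\varepsilon$.

For $\varepsilon>0$, the blue graph consists of $m$ images of $H$ under invertible affine maps, and each image is plane. For small $\varepsilon$, the $j$th image lies in the open wedge of angle $2\pi/m$ at the origin that is bisected by the ray through $\rho^{\,j}(1,0)$. These wedges are pairwise disjoint, so the blue graph is plane.

Hence $G$ is biplane for all sufficiently small $\varepsilon>0$.

### Step 3. Counting neighbours

The red neighbours of $v_{i,j}$ are

$$
v_{i-1,j-1},\ v_{i-1,j};\qquad v_{i,j-1},\ v_{i,j+1};\qquad v_{i+1,j},\ v_{i+1,j+1},
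$$

where the first pair is absent if $i=1$ and the last pair is absent if $i=r$. Its blue neighbours lie on distinct rings, and by (a) none of them lies on $R_{i-1}$, $R_i$ or $R_{i+1}$. By (b), its degree is at least $6+5$ if $1<i<r$, and is $4+7$ otherwise. Thus:

$$
\text{Every vertex has at least 11 neighbours, and at most two on each ring.}\tag{$*$}
$$

### Step 4. Connectivity

Let $X$ be a set of at most 10 vertices. There are $m\ge11$ disjoint spokes, so some spoke $P$ avoids $X$. Since $P$ is connected, it suffices to show that every vertex of $G-X$ can reach $P$ in $G-X$. Suppose that $v\notin X$ cannot, and let $N(v)$ be its set of neighbours in $G$.

Consider a ring $R$, and let $z$ be its vertex on $P$. Then $z\notin X$, and $z\notin N(v)$ by the choice of $v$. By $(*)$, $v$ has at most two neighbours on the cycle $R$. Join each of them to $z$ by an arc of $R$. If there are two, go in opposite directions, so that the arcs share only $z$.

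Each arc contains a vertex of $X$, possibly its first vertex, since otherwise $v$ could reach $P$ along it. As $z\notin X$, it follows that

$$
|X\cap R|\ \ge\ |N(v)\cap R| .
$$

The rings partition the vertex set. Summing over them gives $|X|\ge|N(v)|\ge11$, a contradiction.

So $G$ is 11-connected. Since $m\ge11$ was arbitrary, Theorem 1 follows. ∎

## 3. Proof of Theorem 2

Put $c=6k-1$. A $k$-plane graph on $n\ge3$ vertices has at most $k(3n-6)<3kn$ edges. Its minimum degree, and hence its connectivity, is at most $c$.

**Adding a layer.** We show by induction on $k\ge2$ that there is an $r\ge2$ such that, for every $m\ge c$, the construction above gives a $c$-connected $k$-plane graph on $rm$ vertices.

Let $F$ be a $(k-1)$-plane graph of minimum degree at least $d=c-6$. For $k=2$, take the icosahedron. For $k>2$, the induction hypothesis supplies $F$, since $d=6(k-1)-1$.

Carry out Step 1 with $d+3$ copies of $F$ in place of the eight icosahedra. Join $s$ to the leftmost vertex of every copy but the first, and $t$ to the rightmost vertex of every copy but the last. Give these edges any one of the $k-1$ existing colours. The result is a $(k-1)$-plane graph $H$ on

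$$
r=(d+3)\,|V(F)|+2
$$

vertices. It satisfies (a), all its degrees are at least $d$, and $h_1$ and $h_r$ have degree $d+2$.

Carry out Step 2 with $m\ge c$, letting the copies of $H$ keep their $k-1$ colours and using red as the $k$th colour. The copies lie in disjoint wedges, so $G$ is $k$-plane.

As in Step 3, every vertex has at most two neighbours on each ring, and its degree is at least $6+d=4+(d+2)=c$. A set of fewer than $c$ vertices misses a spoke, so Step 4 applies with $c$ in place of 11. Hence $G$ is $c$-connected, which completes the induction.

**All large orders.** Let $n\ge n_k:=cr(r-1)$, and write $n=rm+q$ with $0\le q<r$. Then $m\ge c(r-1)$, so $m\ge c$ and $m\ge cq$. Construct $G$ on $rm$ vertices as above.

The innermost ring $R_1$ is a regular $m$-gon whose interior is a face of the red graph. Choose $q$ disjoint blocks of $c$ consecutive vertices on it. Their convex hulls are pairwise disjoint. In the interior of each hull, place a new vertex that lies on no existing edge, and join it by red edges to the $c$ vertices of that block. The resulting graph is $k$-plane and has $n$ vertices.

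After the deletion of fewer than $c$ vertices, what remains of $G$ is connected, and every remaining new vertex still has a neighbour in it. So the enlarged graph is $c$-connected. ∎

We have made no attempt to minimise $r$ or $n_k$.
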